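# The exact kernel of the comparison between rigid and crystalline cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a smooth affine variety over a perfect field of characteristic $p$. We prove that the kernel of $H^i_{\rm rig}(X/K)\to H^i_{\rm cris}(X/W)_K$ is exactly the part of slopes $<i-1$. This settles the slope $i-1$, which the theorems of Caro and D'Addezio leave undecided. More generally, we prove optimal injectivity and vanishing ranges for arbitrary overconvergent $F$-isocrystals. We also compute the separated quotient of $H^i_{\rm cris}(X/W)_K$, and deduce the kernel of the integral de Rham-to-crystalline map for every smooth affine $W$-scheme.

## 1. Introduction

Let $k$ be a perfect field of characteristic $p$, let $W=W(k)$ and $K=W[1/p]$, and let $\sigma$ be the Frobenius of $K$. A *variety* is a separated $k$-scheme of finite type. An *isocrystal* is a finite-dimensional $K$-vector space $D$ with a $\sigma$-linear bijection $F$. It has a slope decomposition $D=\bigoplus_\gamma D^{[\gamma]}$, where $p\sigma$ has slope $1$. We write $D^{<\gamma}$ and $D^{\ge\gamma}$ for the partial sums.

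Let $\mathcal M$ be an overconvergent $F$-isocrystal on a smooth variety $X$. Its *generic slopes* are its slopes at the geometric generic points of $X$. We study the comparison map
$$\rho^i\colon H^i_{\rm rig}(X,\mathcal M)\longrightarrow H^i_{\rm conv}(X,\mathcal M).$$
For trivial coefficients the target is $H^i_{\rm cris}(X/W)_K$. For a smooth $W$-scheme $\mathcal X$ with special fibre $X$, put
$$V^i(\mathcal X)=\ker\bigl(H^i_{\rm dR}(\mathcal X/W)\to H^i_{\rm cris}(X/W)\bigr).$$
We say that $\mathcal X$ has a *good compactification* if it is the complement of a relative normal crossing divisor in a smooth proper $W$-scheme. Esnault, Kisin and Petrov asked whether $V^i(\mathcal X)$, or at least $V^i(\mathcal X)_K$, then vanishes [CD, Question 1.1.1].

### Previous results

The best results I know of are due to Caro and D'Addezio [CD], who answered this question negatively. They prove the following.

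* **Vanishing** (Theorem 1.1.3). If $X$ is affine and $\mathcal M$ has *constant* slopes in $[\alpha,\beta]$, then $\rho^i$ kills the slopes $<i-1+\alpha$.
* **A bound** (Theorem 1.1.2). If $\mathcal X$ is an affine open of a smooth proper $\mathcal Y/W$, the image of $H^i_{\rm dR}(\mathcal Y_K)$ in $H^i_{\rm cris}(X/W)_K$ has dimension at most $2h^{i,0}+h^{i-1,1}$.
* **Injectivity** (Theorems 1.1.5 and 1.1.6). For *trivial* coefficients, $\rho^i$ is injective on the slopes in $(i-1,i]$. The map $\rho^1$ is injective for every $\mathcal M$.
* **Separation** (Theorem 1.4.2). For affine $X$ and unit-root coefficients, the finite-dimensional subisocrystals of $H^i_{\rm conv}$ with slopes in $[0,i)$ lie in the closure of $0$. Those of slope $i$ meet that closure trivially.
* **Integral results** (Theorems 1.4.1 and 2.3.2). For affine $\mathcal X$ with a good compactification, they determine $H^i_{\rm dR}(\mathcal X/W)$ modulo torsion. For $i\le1$ and a strict normal crossing boundary, they show that $V^i(\mathcal X)=0$ and that de Rham and crystalline torsion agree.

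For $i\ge2$ these results do not determine the kernel. Rationally, the slope $i-1$ is undecided. Integrally, so is the torsion of $V^i(\mathcal X)$.

### New results

**Theorem A.** *Let $X$ be a smooth variety and $\mathcal M$ an overconvergent $F$-isocrystal on $X$ with generic slopes in $[\alpha,\beta]$. Let $i\ge 0$.*

1. *The map $\rho^i$ is injective on $H^i_{\rm rig}(X,\mathcal M)^{\ge i-1+\beta}$.*
2. *If $X$ is affine, $\rho^i$ vanishes on $H^i_{\rm rig}(X,\mathcal M)^{<i-1+\alpha}$.*

*Hence, if $X$ is affine and $\alpha=\beta$, the kernel is exactly the part of slopes $<i-1+\beta$. In particular, for every smooth affine $X$,*
$$\ker\bigl(H^i_{\rm rig}(X/K)\to H^i_{\rm cris}(X/W)_K\bigr)=H^i_{\rm rig}(X/K)^{<i-1}.$$

Part (1) adds the boundary slope and allows arbitrary coefficients. Part (2) removes the hypothesis that the Newton polygon is constant. Both thresholds are optimal for every $i\ge2$ (§8).

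**Theorem B.** *Let $X$ be smooth and affine, and suppose all generic slopes of $\mathcal M$ equal $\beta$. Let $\overline 0$ be the closure of $0$ in $H^i_{\rm conv}(X,\mathcal M)$. Then $\rho^i$ induces an isomorphism*
$$H^i_{\rm rig}(X,\mathcal M)^{[i+\beta]}\xrightarrow{\ \sim\ }H^i_{\rm conv}(X,\mathcal M)/\overline 0 .$$
*In particular, the separated quotient is finite-dimensional.*

**Theorem C.** *Let $\mathcal X$ be any smooth affine $W$-scheme, with special fibre $X$, and let $s^j\colon H^j_{\rm dR}(\mathcal X_K)\to H^j_{\rm rig}(X/K)$ be the natural map.*

1. *There is an isomorphism of $W$-modules $V^i(\mathcal X)\cong K^a\oplus(K/W)^b$, where*
$$a=\dim\ker\bigl(H^i_{\rm dR}(\mathcal X_K)\to H^i_{\rm rig}(X/K)^{\ge i-1}\bigr),$$
$$b=\dim\operatorname{coker}\bigl(H^{i-1}_{\rm dR}(\mathcal X_K)\to H^{i-1}_{\rm rig}(X/K)^{[i-1]}\bigr).$$
*Here the maps are $s^i$ and $s^{i-1}$ followed by the slope projections.*

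2. *If $\mathcal X$ has a good compactification, then for every $i$ the natural maps give isomorphisms*
$$V^i(\mathcal X)\xrightarrow{\sim}H^i_{\rm rig}(X/K)^{<i-1},\qquad H^i_{\rm dR}(\mathcal X/W)_{\rm tors}\xrightarrow{\sim}H^i_{\rm cris}(X/W)_{\rm tors}.$$
*The same holds for the integral Monsky–Washnitzer cohomology of any smooth affine $X$.*

So for affine schemes the integral and rational forms of the Esnault–Kisin–Petrov question are equivalent. Injectivity holds in degree $i$ if and only if $H^i_{\rm rig}(X/K)$ has no slope $<i-1$. Corollary 8.1 replaces the bound $2h^{i,0}+h^{i-1,1}$ by an exact formula.

### Method

Theorem A(2) uses the geometric series in Frobenius from [CD, §1.2], together with a norm estimate at the generic point in the spirit of [Ka]. For injectivity we use Dwork's left inverse $\psi$ of Frobenius, as constructed by Monsky and Washnitzer. When $\psi$ is power-bounded, the closed convergent forms split into two parts. One is finite-dimensional and consists of overconvergent forms. On the other, the powers of $\psi$ tend to zero pointwise, which suffices to treat the boundary slope. This splitting is modelled on Hida's ordinary projector and on the overconvergence of ordinary $p$-adic modular forms.

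## 2. Standard facts and notation

We normalise $|p|=1/p$. Besides the Dieudonné–Manin theorem, the proofs of Theorems A and B use the following facts.

**Finiteness and coverings.** The spaces $H^i_{\rm rig}(X,\mathcal M)$ are finite-dimensional [Ke]. A finite open covering of $X$ gives Čech spectral sequences for rigid and convergent cohomology, compatible with $F$ and $\rho$ ([LS, Ch. 8], [CT]).

**The affine case** ([Be, §2.5], [LS, Ch. 8], [vdP, §2]). Let $X$ be smooth, affine and connected, of dimension $n$. Disconnected varieties are treated componentwise. Choose a smooth $W$-algebra $A$ which lifts $\mathcal O(X)$ and is a domain. Let $A\subset A^\dagger\subset\widehat A$ be its weak and $p$-adic completions. These three rings have the same reduction modulo each $p^m$.

Choose a $\sigma$-linear Frobenius lift $\phi$ of $A^\dagger$. It is finite flat of degree $p^n$. Let $\Omega^\bullet$ be the continuous de Rham complex of $A^\dagger/W$. Then $\phi(\Omega^j)\subset p^j\Omega^j$.

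The object $\mathcal M$ gives a finite projective $A^\dagger_K$-module $M$ with an integrable connection $\nabla$, and a $\phi$-linear map $F$ whose linearisation $\phi^*M\to M$ is a horizontal isomorphism. Put
$$C^j=M\otimes_{A^\dagger}\Omega^j,\qquad \widehat C^j=C^j\otimes_{A^\dagger}\widehat A,\qquad F(m\otimes\omega)=Fm\otimes\phi(\omega).$$
The complexes $C^\bullet\subset\widehat C^\bullet$ compute rigid and convergent cohomology with their Frobenius actions, and the inclusion induces $\rho$. For convergent cohomology one may use any Frobenius lift of $\widehat A$.

**Topology.** For a finite projective $A^\dagger_K$-module $P$, put $\widehat P=P\otimes_{A^\dagger}\widehat A$. Writing $P$ as a summand of a free module gives a Banach norm on $\widehat P$, well defined up to equivalence, in which $P$ is dense. The maps $\nabla$ and $F$ are bounded.

We give $H^j_{\rm conv}(X,\mathcal M)$ the quotient seminorm of the space of closed forms. The resulting topology is independent of the lift, since smooth affine formal lifts are isomorphic (cf. [CD, §7.1]). Restriction to an affine open subset is continuous.

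**The trace** ([MW, §8], [vdP, §3]). The field trace of $\phi$ extends to differential forms and preserves $\Omega^\bullet$. This gives an additive map $\operatorname{Tr}\colon\Omega^\bullet\to\Omega^\bullet$ of degree $0$ with
$$d\operatorname{Tr}=\operatorname{Tr}d,\qquad \operatorname{Tr}(\phi(\eta)\wedge\omega)=\eta\wedge\operatorname{Tr}\omega,\qquad \operatorname{Tr}(1)=p^n.$$

## 3. The Dwork operator

Keep the affine notation and put $\psi_0=p^{-n}\operatorname{Tr}$. Then
$$\psi_0(\Omega^j)\subset p^{-j}\Omega^j. \tag{3.1}$$
Indeed, for $\omega\in\Omega^j$ and $\eta\in\Omega^{n-j}$ we have
$$\eta\wedge\psi_0\omega=\psi_0(\phi(\eta)\wedge\omega)\in p^{n-j}\psi_0(\Omega^n)\subset p^{-j}\Omega^n,$$
and the pairing $\Omega^{n-j}\times\Omega^j\to\Omega^n$ is perfect.

The map $m\otimes\omega\mapsto Fm\otimes\omega$ is a bijection $M\otimes_{A^\dagger}\phi_*\Omega^j\to C^j$. We may therefore define
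$$\psi\colon C^j\to C^j,\qquad \psi(Fm\otimes\omega)=m\otimes\psi_0\omega .$$
It satisfies $\psi F=1$ and $\psi(\phi(a)x)=a\psi(x)$. It also commutes with $\nabla$. Indeed, if $\nabla m=\sum m_l\otimes\eta_l$, then
$$\psi\nabla(Fm\otimes\omega)=\psi\Bigl(\sum Fm_l\otimes\phi(\eta_l)\wedge\omega+Fm\otimes d\omega\Bigr)=\nabla(m\otimes\psi_0\omega).$$

**Lemma 3.1.** *If the generic slopes of $\mathcal M$ lie in $[\alpha,\beta]$, there is a constant $\kappa$ such that on $C^j$, for all $r\ge0$,*
$$\|F^r\|\le\kappa\,p^{-r(j+\alpha)},\qquad \|\psi^r\|\le\kappa\,p^{r(j+\beta)} .$$
*In particular $\psi$ extends continuously to $\widehat C^\bullet$, where the same bounds hold.*

*Proof.* Let $L$ be an algebraic closure of the function field of $X$. The lift $\phi$ determines a Frobenius-equivariant map $\widehat A\to W(L)$ lifting $A/p\subset L$. This map is injective modulo $p$, so it is an isometry. Thus the norm of $M$ is induced by a norm on $M\otimes_{A^\dagger}W(L)$, which is the geometric generic fibre of $\mathcal M$. The same holds for the dual $M^\vee$.

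Expanding in Dieudonné–Manin bases, we get for fixed $m\in M$ and $m^*\in M^\vee$
$$\|F^rm\|=O(p^{-r\alpha}),\qquad \|F^rm^*\|=O(p^{r\beta}).$$
Write the identity of $M$ as a finite sum $\sum_a e_a\otimes e_a^*$. It is Frobenius-invariant, so it also equals $\sum_a F^re_a\otimes F^re_a^*$. Hence for $x\in C^j$,
$$F^rx=\sum_aF^re_a\otimes\phi^r\langle e_a^*,x\rangle,\qquad \psi^rx=\sum_ae_a\otimes\psi_0^r\langle F^re_a^*,x\rangle .$$
The bounds follow from $\phi(\Omega^j)\subset p^j\Omega^j$ and (3.1). ∎

The next lemma is well known. We include a proof for completeness.

**Lemma 3.2.** *For every smooth variety $X$, the map $F$ is bijective on $H^i_{\rm rig}(X,\mathcal M)$ and $H^i_{\rm conv}(X,\mathcal M)$. For affine $X$, its inverse is induced by $\psi$.*

*Proof.* The second assertion follows from the first and $\psi F=1$. By the Čech spectral sequences we may assume that $X$ is affine, connected and étale over $\mathbb G_m^n$. On rigid cohomology $F$ is injective, hence bijective by finiteness.

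For convergent cohomology, lift the coordinates to units $t_1,\dots,t_n\in\widehat A$ and use the Frobenius lift $t_\nu\mapsto t_\nu^p$. Then $\widehat C^\bullet$ is the Koszul complex of the operators $\theta_\nu=\nabla(t_\nu\partial/\partial t_\nu)$ on $\widehat M$. For $r\ge1$, the map
$$\bigoplus_{v\in\{0,\dots,p^r-1\}^n}\widehat M\to\widehat M,\qquad (m_v)\mapsto\sum_v t^vF^rm_v,$$
is a continuous bijection, hence a homeomorphism by the open mapping theorem. Under it, $\theta_\nu$ corresponds to $v_\nu+p^r\theta_\nu$ on the summand indexed by $v$. For large $r$ these operators have norm at most $1$. So $\theta_\nu$ is power-bounded.

Now take $r=1$. If $v\neq0$, some $v_\nu+p\theta_\nu$ is invertible, so the corresponding summand of the Koszul complex is acyclic. The map $F$ identifies $\widehat C^\bullet$ with the summand $v=0$. ∎

## 4. The ordinary part is overconvergent

Choose $W$-algebra generators $t_1,\dots,t_q$ of $A$. For real $d\ge0$, let $A_d$ be the $W$-span of the monomials in them of degree at most $d$. By definition, $A^\dagger$ consists of the sums $\sum_{m\ge0}p^ma_m$ with $a_m\in A_{c(m+1)}$ for some constant $c$.

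**Lemma 4.1.**

1. *There is $c_0$ such that $A_d\cap p^mA\subset p^mA_{d+c_0m}$ for all $d,m$.*
2. *An element $a\in\widehat A$ lies in $A^\dagger$ if and only if there is $c$ with $a\in A_{cm}+p^m\widehat A$ for all $m\ge1$.*
3. *There is $c_1$ such that for all $d,m$,*
$$A_d\subset\sum_{v\in\{0,\dots,p-1\}^q}\phi\bigl(A_{(d+c_1m)/p}\bigr)\,t^v+p^m\widehat A .$$

*Proof.* (1) The ring $R=\bigoplus_{d\in\mathbb N}A_d\lambda^d=W[\lambda,t_1\lambda,\dots,t_q\lambda]$ is noetherian. So the $\lambda$-power torsion of $R/pR$ is killed by some $\lambda^{c_0}$. If $d\in\mathbb N$ and $a\in A_d\cap pA$, then the class of $a\lambda^d$ is $\lambda$-power torsion, whence $a\in pA_{d+c_0}$. Since $A$ has no $p$-torsion, the claim follows by induction on $m$.

(2) Necessity is clear. Conversely, choose $b_m\in A_{cm}$ congruent to $a$ modulo $p^m$, with $b_0=0$. By (1), $b_{m+1}-b_m\in p^mA_{(c+c_0)(m+1)}$. Summing these differences shows that $a\in A^\dagger$.

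(3) Write $\phi(t_\nu)=t_\nu^p+pg_\nu$ with $g_\nu\in A^\dagger$. For a constant $c_1$, let $S_d$ be the set of sums $\sum_m p^ma_m$ with $a_m\in A_{d+c_1m}$. Choose $c_1$ so large that every $g_\nu$ lies in $S_{c_1}$. We have
$$S_dS_e\subset S_{d+e},\qquad S_d=A_d+pS_{d+c_1}.$$
It follows that $\phi(t_\nu)\in S_p$, and that $\phi(t^u)-t^{pu}\in pS_{p|u|+c_1}$ for every multi-index $u$. Writing each exponent as $pu+v$ with $0\le v_\nu<p$, we obtain
$$S_d\subset\sum_v\phi(A_{d/p})\,t^v+pS_{d+c_1}.$$
Iterate this inclusion $m$ times. ∎

**Proposition 4.2.** *Let $P$ be a finite projective $A^\dagger_K$-module. Let $T\colon P\to P$ be an additive map with $T(\phi(a)x)=aT(x)$ for $a\in A^\dagger$, and suppose $\sup_r\|T^r\|<\infty$. Extend $T$ continuously to $\widehat P$.*

1. *If $x\in\widehat P$ and $x-Tx\in P$, then $x\in P$.*
2. *Every closed $T$-stable $K$-subspace $Z\subset\widehat P$ is a topological direct sum of $T$-stable subspaces*
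$$Z=Z^{\rm ord}\oplus Z^{\rm nil},\qquad Z^{\rm nil}=\{z\in Z: T^rz\to0\}.$$
*The space $Z^{\rm ord}$ is finite-dimensional, is contained in $P$, and has a $W$-lattice on which $T$ is bijective.*

*Proof.* Adding a complement on which $T$ acts by zero, we may assume $P=(A^\dagger_K)^l$. Put $E=\widehat A^{\,l}$ and $E_d=(A_d)^l$. Note that $P\cap E=(A^\dagger)^l$. Choose an integer $h\ge0$ with $T^rE\subset p^{-h}E$ for all $r$, and set
$$\Lambda=\{x\in\widehat P: T^rx\in E\text{ for all }r\ge0\}.$$
This is a $T$-stable $W$-module with $p^hE\subset\Lambda\subset E$. In particular it is $p$-adically complete.

For $m\ge1$, let $G_{d,m}$ be the image of $E_d\cap\Lambda$ in $\Lambda/p^m\Lambda$. These modules have finite length, and their union over $d$ is $\Lambda/p^m\Lambda$. By Lemma 4.1(2), for $x\in\Lambda$,
$$x\in P\iff\text{there is }c'\text{ with }(x\bmod p^m\Lambda)\in G_{c'm,m}\text{ for all }m\ge1. \tag{4.1}$$

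*The degree estimate.* We claim that there is $c>0$ such that
$$T(G_{d,m})\subset G_{d/p+cm,\,m}\qquad(d\ge0,\ m\ge1). \tag{4.2}$$
Let $\epsilon_1,\dots,\epsilon_l$ be the standard basis. The finitely many vectors $p^hT(t^v\epsilon_b)$, with $v$ as in Lemma 4.1(3), lie in $(A^\dagger)^l$. So parts (2) and (3) of that lemma give a constant $c_2$ with
$$p^hT(E_d)\subset E_{d/p+c_2m}+p^mE\qquad(d\ge0,\ m\ge1).$$
Let $x\in E_d\cap\Lambda$. Applying this with $m+2h$ in place of $m$, write
$$p^hTx=y+p^{m+2h}z,\qquad y\in E_{d/p+c_2(m+2h)},\quad z\in E.$$
Since $Tx\in E$, the vector $y$ is divisible by $p^h$. By Lemma 4.1(1), $y=p^hy'$ with $y'\in E_{d/p+c_2(m+2h)+c_0h}$. Then $Tx-y'\in p^{m+h}E\subset p^m\Lambda$, and in particular $y'\in\Lambda$. This proves (4.2).

It follows that $G_{d,m}$ is $T$-stable for $d\ge3cm$. Moreover, for fixed $d$ and $m$,
$$T^r(G_{d,m})\subset G_{d/p^r+2cm,\,m}\subset G_{3cm,m}\qquad\text{for }r\gg0. \tag{4.3}$$

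*Proof of (1).* After scaling, $x\in\Lambda$. Put $y=x-Tx$, and choose $c'\ge3c$ satisfying (4.1) for $y$. For every $r$,
$$x=y+Ty+\dots+T^{r-1}y+T^rx .$$
Fix $m$. Modulo $p^m\Lambda$, every $T^sy$ lies in $G_{c'm,m}$. By (4.3), so does $T^rx$ for large $r$. Hence $x\in P$ by (4.1).

*Proof of (2).* The module $Z\cap\Lambda$ is $p$-adically complete, and $Z_m=(Z\cap\Lambda)/p^m$ embeds in $\Lambda/p^m\Lambda$. For $d\ge3cm$, apply Fitting's lemma to the $\sigma^{-1}$-linear map $T$ on the finite-length module $Z_m\cap G_{d,m}$. This module is the direct sum of a part where $T$ is bijective and a part where $T$ is nilpotent. By (4.3), the first part lies in $G_{3cm,m}$ and is independent of $d$. Call it $O_m$.

Taking the union over $d$ gives $Z_m=O_m\oplus N_m$. Here $N_m$ consists of the elements killed by a power of $T$, and $O_m$ is the largest finite-length submodule which $T$ maps onto itself. These descriptions show that $Z_{m+1}\to Z_m$ respects the decompositions. In the limit,
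$$Z\cap\Lambda=O\oplus N,\qquad O/p^mO=O_m,\qquad N/p^mN=N_m .$$
The module $O$ is complete and torsion-free, and $O/pO$ has finite length. So $O$ is finite free over $W$. The map $T$ is bijective on $O$, and $O\subset P$ by (4.1). Every $z\in N$ satisfies $T^rz\to0$, and no nonzero element of $O$ does.

Take $Z^{\rm ord}=O[1/p]$ and $Z^{\rm nil}=N[1/p]$. The two projections preserve $Z\cap\Lambda$, so they are continuous. ∎

## 5. Proof of Theorem A for affine varieties

**Twisting.** For an isocrystal $D$, the complexes attached to $\mathcal M\otimes D$ are $C^\bullet\otimes_KD$ and $\widehat C^\bullet\otimes_KD$, with operators $F\otimes F$ and $\psi\otimes F^{-1}$. In both theories, and on any smooth variety,
$$H^i(X,\mathcal M\otimes D)=H^i(X,\mathcal M)\otimes_K D.$$
If $D$ is isoclinic of slope $\delta$, this twist shifts all slopes by $\delta$. A Frobenius-equivariant $K$-linear map $D\to H^i(X,\mathcal M)$ is the same thing as an $F$-invariant class in $H^i(X,\mathcal M\otimes D^\vee)$.

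**Proof of (2).** Let $D=H^i_{\rm rig}(X,\mathcal M)^{[\gamma]}$ with $\gamma<i-1+\alpha$. View $\rho^i|_D$ as an invariant convergent class with coefficients in $\mathcal M\otimes D^\vee$. It then suffices to prove the following statement:

> If $i-1+\alpha>0$, then $H^i_{\rm conv}(X,\mathcal M)^{F=1}=0$.

Let $z\in\widehat C^i$ be closed, with $z-Fz=\nabla y$ and $y\in\widehat C^{i-1}$. By Lemma 3.1, $F^rz\to0$ and $\sum_r F^ry$ converges. Thus $z=\nabla\sum_{r\ge0}F^ry$ is exact. ∎

**Proof of (1) for affine $X$.** The map $\rho^0$ is injective, so let $i\ge1$. The kernel of $\rho^i$ is a subisocrystal, so it is the sum of its slope parts. Let $D$ be its part of slope $\gamma\ge i-1+\beta$. Twisting by $D^\vee$ reduces us to the following statement:

> If $i-1+\beta\le0$, then every $F$-invariant class in $\ker\rho^i$ is zero.

Represent such a class by a closed form $\omega\in C^i$. Since $\psi F=1$, the class is also $\psi$-invariant. Therefore
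$$\omega-\psi\omega=\nabla\eta,\qquad \omega=\nabla\xi,\qquad\text{with }\eta\in C^{i-1},\ \xi\in\widehat C^{i-1}.$$
The form $z=\xi-\psi\xi-\eta$ lies in $Z=\ker(\nabla\colon\widehat C^{i-1}\to\widehat C^i)$, which is a closed $\psi$-stable subspace.

By Lemma 3.1, $\psi$ is power-bounded on $C^{i-1}$. Proposition 4.2(2) gives $z=z'+z''$ with $z'\in Z\cap C^{i-1}$, $z''\in Z$ and $\psi^rz''\to0$. The norm is ultrametric, so $w=\sum_{r\ge0}\psi^rz''$ converges in $Z$, and $(1-\psi)w=z''$. Hence
$$(1-\psi)(\xi-w)=\eta+z'\in C^{i-1}.$$
By Proposition 4.2(1), $\xi-w\in C^{i-1}$. Since $\nabla w=0$, the form $\omega=\nabla(\xi-w)$ is exact in the overconvergent complex. ∎

## 6. A functorial splitting, and the proofs of Theorems A and B

For smooth affine $X$, put
$$N^j(X,\mathcal M)=\{x\in H^j_{\rm conv}(X,\mathcal M):F^{-r}x\to0\text{ as }r\to\infty\}.$$
Restriction to an affine open subset is continuous and commutes with $F$, so it preserves these subspaces.

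**Proposition 6.1.** *Let $X$ be smooth and affine, let the generic slopes of $\mathcal M$ be at most $\beta$, and suppose $j+\beta\le0$. Then $N^j(X,\mathcal M)$ is closed, and $\rho^j$ together with the inclusion gives an isomorphism*
$$H^j_{\rm rig}(X,\mathcal M)^{[0]}\oplus N^j(X,\mathcal M)\xrightarrow{\ \sim\ }H^j_{\rm conv}(X,\mathcal M).$$
*If $j+\beta<0$, then $H^j_{\rm rig}(X,\mathcal M)^{[0]}=0$.*

*Proof.* Let $Z\subset\widehat C^j$ be the space of closed forms, and let $B=\nabla\widehat C^{j-1}$. By Lemma 3.1 and Proposition 4.2, applied to $T=\psi$, we have $Z=Z^{\rm ord}\oplus Z^{\rm nil}$. On $\widehat C^{j-1}$ we have $\|\psi^r\|\to0$, so $B\subset Z^{\rm nil}$.

Projection therefore induces a continuous $\psi$-equivariant map
$$e\colon H^j_{\rm conv}(X,\mathcal M)\to Z^{\rm ord}$$
with kernel $Z^{\rm nil}/B$. This kernel is contained in $N^j$ by Lemma 3.2. Conversely, if $x\in N^j$, then $\psi^re(x)\to0$, so $e(x)=0$. Thus $N^j=\ker e$, which is closed.

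Since $Z^{\rm ord}\subset C^j$, taking classes gives a map $\iota\colon Z^{\rm ord}\to H^j_{\rm rig}(X,\mathcal M)$ with $e\rho^j\iota=\mathrm{id}$. Its image has a lattice on which $\psi=F^{-1}$ is bijective, so the image lies in the slope $0$ part. It remains to show that the slope $0$ isocrystal
$$D=H^j_{\rm rig}(X,\mathcal M)^{[0]}\cap\ker(e\rho^j)$$
is zero.

Its inclusion defines an invariant class $x\in H^j_{\rm rig}(X,\mathcal M\otimes D^\vee)$. The class $\rho^j(x)$ has a representative $z\in Z^{\rm nil}\otimes D^\vee$. As $D^\vee$ has slope $0$, the map $F^{-1}$ is power-bounded on it, and so $\psi^rz\to0$. By invariance, $z-\psi z=\nabla y$ for some $y$ of degree $j-1$. Hence
$$z=\nabla\sum_{r\ge0}\psi^ry,$$
where the series converges because $j-1+\beta<0$. Thus $\rho^j(x)=0$. By §5 we get $x=0$, that is, $D=0$.

We have shown that $e\rho^j$ maps $H^j_{\rm rig}(X,\mathcal M)^{[0]}$ isomorphically onto $Z^{\rm ord}$, which gives the decomposition. If $j+\beta<0$, then $Z^{\rm ord}=0$ by Lemma 3.1. ∎

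**Proof of Theorem B.** After twisting by a nonzero isoclinic isocrystal of slope $-(i+\beta)$, we may assume $i+\beta=0$. By Proposition 6.1 it suffices to show that $N^i=\overline0$. Since $N^i$ is closed, it contains $\overline 0$.

Conversely, Lemma 3.1 with $\alpha=\beta$ shows that $F$ is power-bounded on $\widehat C^i$. So for $x\in N^i$ the quotient seminorm satisfies
$$\|x\|=\|F^rF^{-r}x\|\le\kappa\|F^{-r}x\|\to0 .$$
Hence $x\in\overline0$. ∎

**Proof of Theorem A(1) in general.** By twisting, it suffices to show that $\rho^i$ is injective on $H^i_{\rm rig}(X,\mathcal M)^{[0]}$ when $i-1+\beta\le0$.

Choose a finite affine open covering of $X$. Its intersections $U_I$ are affine, since $X$ is separated. Taking the slope $0$ part is an exact functor on isocrystals. So $\rho$ gives a morphism from the first of the following spectral sequences to the second:
$$R_1^{a,b}=\bigoplus_{|I|=a+1}H^b_{\rm rig}(U_I,\mathcal M)^{[0]}\Longrightarrow H^{a+b}_{\rm rig}(X,\mathcal M)^{[0]},$$
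$$E_1^{a,b}=\bigoplus_{|I|=a+1}H^b_{\rm conv}(U_I,\mathcal M)\Longrightarrow H^{a+b}_{\rm conv}(X,\mathcal M).$$
It has three properties.

* (a) $R_1^{a,b}=0$ for $b<i-1$, by Proposition 6.1.
* (b) $R_1^{\bullet,i-1}\to E_1^{\bullet,i-1}$ is a split injection of complexes, by Proposition 6.1 and the functoriality of $N^{i-1}$. Hence $R_2^{1,i-1}\to E_2^{1,i-1}$ is injective.
* (c) $R_1^{0,i}\to E_1^{0,i}$ is injective, by §5.

Let $x\in H^i_{\rm rig}(X,\mathcal M)^{[0]}$ satisfy $\rho^i(x)=0$. By (c), its image in $R_\infty^{0,i}\subset R_1^{0,i}$ vanishes. So $x$ lies in the first step of the abutment filtration, which by (a) equals $R_\infty^{1,i-1}$.

No differential $d_r$ with $r\ge2$ enters column $1$. Thus $R_\infty^{1,i-1}\subset R_2^{1,i-1}$ and $E_\infty^{1,i-1}\subset E_2^{1,i-1}$. The image of $x$ in $E_\infty^{1,i-1}$ is zero, so $x=0$ by (b). ∎

## 7. Proof of Theorem C

Write $\mathcal X=\operatorname{Spec}A$, where $A$ is now any smooth $W$-algebra. Let $\mathscr C=\Omega^\bullet_{A/W}$. By Berthelot's comparison theorem, its $p$-adic completion $\widehat{\mathscr C}$ computes $H^*_{\rm cris}(X/W)$ [BO, §7].

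Both complexes are $p$-torsion-free, and they agree modulo every $p^m$. So $\mathscr C_K/\mathscr C=\widehat{\mathscr C}_K/\widehat{\mathscr C}$. As in [CD, Proposition 2.2.1], this gives an exact sequence
$$0\to\mathscr C\to\widehat{\mathscr C}\oplus\mathscr C_K\to\widehat{\mathscr C}_K\to0 .$$
Let $\Gamma^j$ be the image of $H^j_{\rm cris}(X/W)$ in $H^j_{\rm conv}(X/K)$, and put
$$Q^j=H^j_{\rm conv}(X/K)\big/\bigl(\Gamma^j+\operatorname{im}(\rho^js^j)\bigr).$$
The long exact cohomology sequence yields the exact sequence
$$0\to Q^{i-1}\to H^i_{\rm dR}(\mathcal X/W)\to H^i_{\rm cris}(X/W)\oplus H^i_{\rm dR}(\mathcal X_K)\to H^i_{\rm conv}(X/K). \tag{7.1}$$
Restricting to classes with zero crystalline component, we get
$$0\to Q^{i-1}\to V^i(\mathcal X)\to\ker(\rho^is^i)\to0. \tag{7.2}$$

By Theorem A, $\ker(\rho^is^i)$ is a $K$-vector space of dimension $a$.

We now compute $Q^j$. The subgroups $p^m\Gamma^j$ form a basis of neighbourhoods of $0$, so $\overline0=\bigcap_mp^m\Gamma^j\subset\Gamma^j$. By Theorem B, $H^j_{\rm conv}(X/K)/\overline0$ is the finite-dimensional space $H^j_{\rm rig}(X/K)^{[j]}$. In it, $\Gamma^j/\overline0$ is an open and bounded $W$-submodule, hence a lattice.

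Under this identification $\rho^j$ induces an $F$-equivariant retraction of $H^j_{\rm rig}(X/K)$ onto its slope $j$ part. Such a retraction must be the slope projection. Thus $Q^{i-1}$ is the quotient of a $b$-dimensional $K$-vector space by a lattice, so $Q^{i-1}\cong(K/W)^b$. This is an injective $W$-module, so (7.2) splits. This proves (1).

If $\mathcal X$ has a good compactification, every $s^j$ is an isomorphism by the theorem of Baldassarri and Chiarellotto [BC]; see also [CD, Proposition 3.1.3]. Then every $Q^j$ vanishes. Sequence (7.2) and Theorem A give the first isomorphism in (2). Taking torsion submodules in (7.1) gives the second.

For Monsky–Washnitzer cohomology, take for $\mathscr C$ the continuous de Rham complex of $A^\dagger$. It has the same completion, and the argument applies with $s^j$ the identity. ∎

## 8. Consequences and sharpness

In this section $H^i(-)$ denotes rigid cohomology with trivial coefficients.

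**Corollary 8.1.** *Let $\mathcal Y/W$ be smooth and proper, let $\mathcal X\subset\mathcal Y$ be an affine open, and let $X\subset Y$ be the special fibres. Let $I$ be the image of $H^i(Y)\to H^i(X)$. Then the image of*
$$H^i_{\rm dR}(\mathcal Y_K)\to H^i_{\rm cris}(X/W)_K$$
*is isomorphic to $I^{\ge i-1}$.*

*Suppose moreover that $\mathcal Y$ is projective of pure relative dimension at least $i$, and that $\mathcal X$ is the complement of a hyperplane section smooth over $W$. Then this image has dimension exactly*
$$\dim H^i(Y)^{\ge i-1}-\dim H^{i-2}(Y)^{\ge i-2}.$$
*If the Newton polygons of $Y$ equal the Hodge polygons of $\mathcal Y_K$, this number is $h^{i,0}+h^{i-1,1}-h^{i-2,0}$.*

*Proof.* The first assertion follows from Theorem A and the identification $H^i_{\rm dR}(\mathcal Y_K)=H^i(Y)$. For the second, apply the Gysin sequence and the weak and hard Lefschetz theorems on the generic fibre. They show that cup product with the hyperplane class maps $H^{i-2}(Y)$ isomorphically onto the kernel of $H^i(Y)\to H^i(X)$. This cup product raises slopes by $1$. ∎

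**Example 8.2 (cubic fourfolds).** Let $\mathcal X$ be the complement of a smooth hyperplane section $\mathcal S$ in a smooth cubic fourfold $\mathcal Y$ over $W$. This is the main example of [CD]. With $S$ the special fibre of $\mathcal S$, the Gysin sequence reads
$$0\to H^4_{\rm prim}(Y)\to H^4(X)\to H^3(S)(-1)\to0 .$$
The outer terms have dimensions $22$ and $10$. Since Newton polygons lie above Hodge polygons, all slopes are at most $3$.

Let $\varepsilon\in\{0,1\}$ be the multiplicity of slope $3$ in $H^4(Y)$, and let $f\le5$ be the multiplicity of slope $2$ in $H^3(S)$. Then
$$V^4(\mathcal X)\cong K^{32-\varepsilon-f},$$
and the image of $H^4_{\rm dR}(\mathcal Y_K)$ in $H^4_{\rm cris}(X/W)_K$ has dimension exactly $\varepsilon$. Here the whole image of $\rho^4$ has the boundary slope $i-1=3$.

**Example 8.3 (affine quadrics).** Let $\mathcal X$ be the complement of a smooth hyperplane section in a smooth quadric of relative dimension $n\ge1$ over $W$. The only nonzero rigid cohomology in positive degree is $H^n(X)$, a line of slope $\lceil n/2\rceil$. Hence the integral de Rham-to-crystalline map is injective in all degrees if and only if $n\le3$. For $n\ge4$ we have $V^n(\mathcal X)\cong K$.

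The case $n=2$ recovers the example $(\mathbb P^1\times\mathbb P^1)\setminus\Delta$ of Esnault, Kisin and Petrov [CD, §1.1]. The case $n=3$ includes $\mathrm{SL}_2$.

**Sharpness of Theorem A.** Let $k$ be algebraically closed, let $i\ge2$ and $m\ge2$, and let $\alpha\le\beta$ be rational. Let $U_1$ be a dense affine open of an ordinary elliptic curve. Let $U_2$ be a dense affine open of an abelian variety whose $H^1$ has both $1$ and $1-1/m$ among its slopes. Such an abelian variety exists by Honda–Tate theory.

Put $X=U_1\times U_2\times\mathbb G_m^{i-2}$. Restriction to a dense open is injective on $H^1$. So by the Künneth formula, $H^i(X)$ has both $i-1$ and $i-1-1/m$ among its slopes.

Take for $\mathcal M$ the direct sum of two nonzero constant isoclinic objects of slopes $\alpha$ and $\beta$, and apply Theorem A to each summand. We find nonzero classes of slope $i-1+\alpha$ which survive, and nonzero classes of slope $i-1+\beta-1/m$ which die. Since $m$ is arbitrary, neither threshold can be improved.

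We make no general claim about the slopes in $[i-1+\alpha,\,i-1+\beta)$ when $\alpha<\beta$, nor about the slopes below $i-1+\beta$ when $X$ is not affine.
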